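\documentclass[prl,a4paper,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\res}[1]{\medskip\noindent\textbf{#1}\ }
\begin{document}

\title{Mapping from Walks to Correlations: A Provable Unified View of Stochastic Dynamics on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maps from network topology to functional connectivity rest largely on simulations or formal expansions. We prove such a map, entry by entry, for identical finite-state stochastic units with arbitrary smooth nonlinear coupling, on any directed weighted network in which each node averages over at least $d$ inputs. The topology enters only through a sum over pairs of walks, and the process only through its scalar coefficients. The error for a pair of nodes is of order $1/d$ times the weight of the walks joining that pair, plus a term smaller than any power of $1/d$. The result needs no weak coupling. In every phase that is linearly stable on all networks, it holds for network sizes and times exponentially large in $d$. Noisy oscillators, binary neurons and endemic epidemics then share one correlation matrix, whose bandwidth is computed and not fitted. No kernel of shortest-path distances has this accuracy.
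\end{abstract}
\maketitle

How far the wiring of a network determines the correlations among its units is a basic question for brains, oscillator arrays and epidemics. Zhang, Zhou, Xu and Small \cite{Zhang} proposed that one transformation answers it for many processes. They assign to each node an interaction profile, a kernel of its shortest distances to all other nodes, and predict functional connectivity by the cosine $F_{ij}$ between profiles. Their evidence is numerical and the kernel bandwidth is fitted. Later work replaced distances by walks \cite{Bettinardi}. Linear response theory gives walk expansions of the covariance for several neuron models \cite{Ginzburg,Pernice,Trousdale,Grytskyy}, with formal loop corrections \cite{Ocker}. Recent advances include a diagrammatic theory for random-plus-low-rank connectivity \cite{Wakhloo} and a weak-coupling expansion for Kuramoto oscillators on general networks \cite{Legare}. On the rigorous side, covariances are known to be $O(1/d)$ on bounded time intervals \cite{Keliger}. There are also entropy bounds for subsets of nodes \cite{Lacker}, a central limit theorem \cite{Shkolnikov}, and refined mean-field approximations for densely coupled heterogeneous systems \cite{Allmeier,Ying}. However, two nodes at distance $r$ in a sparse network can have a covariance as small as $d^{-r}$. To our knowledge, no general result identifies such entries with a small relative error.

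In this paper we prove such a result. The leading term is the linear-response formula of Refs.~\cite{Ginzburg,Pernice,Trousdale,Grytskyy}, and we do not claim it as new. Our contribution is an error bound that decays with separation along with the covariance. It is uniform over networks and over exponentially long times, and it extends up to the instability threshold, including metastable phases. We then compute the map for the three kinds of process studied in Ref.~\cite{Zhang}, and show that distances cannot replace walks. The two theorems and the corollary are proved in the Supplement Material.

Consider $N$ units with states $X_i(t)$ in a finite set $S$. Let $e_x$ be the unit row vector of state $x$, let $\Delta$ be the set of probability vectors on $S$, and let $\cT$ be the space of row vectors with zero sum. We use the $\ell^1$ norm on these vectors. The network is any matrix $P$ with
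\[
0\le P_{ij}\le\delta,\qquad P_{ii}=0,\qquad \textstyle\sum_jP_{ij}=1 .
\]
For a graph with adjacency matrix $A$ and in-degrees $d_i\ge d$, take $P_{ij}=A_{ij}/d_i$ and $\delta=1/d$. Nothing is assumed about symmetry, clustering, modules or hubs. Unit $i$ receives the input $\nu_i=\sum_jP_{ij}e_{X_j}$ and jumps from $x$ to $y$ at rate $Q_{xy}(\nu_i)$. Here $Q$ is any rate matrix, with zero row sums, that is a $C^\infty$ function on $\Delta$. The associated mean-field equation is
\begin{equation}\label{mf}
\dot\mu_i=V_i(\mu):=\mu_iQ\big((P\mu)_i\big),\qquad \mu\in\Delta^N .
\end{equation}
We write $\phi_u$ for its flow and identify a configuration $X$ with the point $(e_{X_1},\dots,e_{X_N})$.

A homogeneous phase is a vector $\rho\in\Delta$ with $\rho Q(\rho)=0$. It defines two linear maps of $\cT$,
\[
vJ_0=vQ(\rho),\qquad vJ_1=\rho\,Q'(\rho)[v],
\]
where $Q'(\rho)[v]$ is the derivative in direction $v$. Let $z_*$ be the largest radius, possibly infinite, such that all eigenvalues of $J_0+zJ_1$ have negative real part for complex $|z|<z_*$. We call the phase \emph{stable} if $z_*>1$. This is a master stability condition \cite{Pecora}, and apart from marginal cases it just says that $\rho$ is linearly stable on every network. Indeed, directed rings of large groups realize every root of unity as an eigenvalue of $P$. Stability on the unit circle implies stability inside it, by the maximum principle for $e^{u(J_0+zJ_1)}$.

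Expand $e^{u(J_0+zJ_1)}=\sum_{m\ge0}z^mG_m(u)$. The \emph{interaction profile} of node $i$ is $R_{ik}(u)=\sum_m(P^m)_{ik}G_m(u)$, its linear response to a disturbance at $k$ a time $u$ earlier. For observables $f,g$, viewed as column vectors with entries in $[-1,1]$, and a lag $\tau\ge0$, define
\begin{align}
C_{ij}&=\sum_{m,n\ge0}c_{mn}\,\big(P^m(P^{\top})^n\big)_{ij},\label{map}\\
c_{mn}&=\int_0^\infty du\sum_{x\ne y}\rho_xQ_{xy}(\rho)\,\big[(e_y-e_x)G_m(u)f\big]\big[(e_y-e_x)G_n(u+\tau)g\big].\label{coef}
\end{align}
Thus $C_{ij}$ is an inner product of the profiles of $i$ and $j$, as anticipated in Ref.~\cite{Zhang}. The matrices in \eqref{map} do not depend on the process, and the numbers $c_{mn}$ do not depend on the network. For $0<\theta<1$ we measure errors by the walk weight
\[
\Omega_{ij}=\sum_{m,n\ge0}\theta^{m+n}\big(P^m(P^{\top})^n\big)_{ij}.
\]

\res{Theorem 1.}\emph{Fix $Q$, a stable phase $\rho$ and $\theta\in(1/z_*,1)$. There is $\varepsilon>0$ such that, for every $T\ge0$ and every integer $p\ge1$, there are constants $c,K>0$, independent of the network, with the following property. Let $N\le e^{c/\delta}$. Let $X(0)$ be a fixed configuration that is admissible, meaning that $|(P\phi_uX(0))_i-\rho|\le\varepsilon$ for all $i$ and all $u\ge T$. Then for all $i,j$ and all $K\log(1/\delta)\le t\le t+\tau\le e^{c/\delta}$,}
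\begin{equation}\label{main}
\big|\Cov\big(f(X_i(t)),\,g(X_j(t+\tau))\big)-C_{ij}\big|\le K\delta\,\Omega_{ij}+K\delta^p .
\end{equation}
\emph{For $\tau=0$, the same bound holds for $\E|\hat C_{ij}-C_{ij}|$, where $\hat C_{ij}$ is the covariance obtained by time averaging along one run whose length lies between $\delta^{-2p-1}$ and $e^{c/\delta}$.}
\medskip

Admissible starts are plentiful. If the solution of $\dot\mu=\mu Q(\mu)$ from $e_x$ tends to $\rho$, then starting all units in $x$ is admissible for large $T$. Units drawn independently from $\rho$ form an admissible start with probability at least $1-Ke^{-c/\delta}$ (Lemma 5). Some limit on time is unavoidable, since an epidemic on a finite network eventually dies out.

On bounded time intervals we need neither stability nor a limit on $N$. Start all units in one state $x_0$, and let $\dot\rho=\rho Q(\rho)$ with $\rho(0)=e_{x_0}$. Let $\sum_mz^mG_m(s,t)$ be the propagator of $J_0+zJ_1$ along this orbit from time $s$ to time $t$.

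\res{Theorem 2.}\emph{For every $Q$, $T$, $p$ and $\theta\in(0,1)$ there is $K$ such that, from this start, \eqref{main} holds on every network for $0\le t\le t+\tau\le T$, with}
\[
c_{mn}=\int_0^t ds\sum_{x\ne y}\rho_x(s)Q_{xy}(\rho(s))\,\big[(e_y-e_x)G_m(s,t)f\big]\big[(e_y-e_x)G_n(s,t+\tau)g\big].
\]

In many models the coefficients collapse to one parameter. Suppose that
\begin{equation}\label{mode}
v(J_0+zJ_1)f=-a(1-\kappa z)\,vf\qquad\text{for all }v\in\cT .
\end{equation}
Then $vG_m(u)f=e^{-au}(a\kappa u)^m\,vf/m!$. Also $Q(\rho)f=-a(f-\rho f)$, which gives $\sum_{x\ne y}\rho_xQ_{xy}(f_y-f_x)^2=2a\Var_\rho f$. For $g=f$ and $\tau=0$, the integral \eqref{coef} yields $C=(\Var_\rho f)\,\Phi(\kappa)$, where
\begin{equation}\label{Phi}
\Phi(\kappa)=\sum_{m,n\ge0}\binom{m+n}{m}\Big(\frac\kappa2\Big)^{m+n}P^m(P^\top)^n=2\int_0^\infty e^{-2u}e^{\kappa uP}e^{\kappa uP^\top}du .
\end{equation}
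For symmetric $P$ this equals $(1-\kappa P)^{-1}$. The product of matrix exponentials used in Ref.~\cite{Bettinardi} corresponds to a single value of $u$. The off-diagonal terms with $m+n\le2$ also have the form found in Ref.~\cite{Legare} for deterministic oscillators, which lie outside our class.

Our first example is a noisy Kuramoto model with $q\ge3$ discrete phases $\vartheta_x=2\pi x/q$. A unit steps from $x$ to $x\pm1$ at rate $\exp[\pm\sigma\sum_y\nu(y)\sin(\vartheta_y-\vartheta_x)]$, where $\nu$ is its input. In the incoherent phase $\rho$ is uniform, and the Fourier modes $e^{\mathrm il\vartheta}$ diagonalize both maps. The eigenvalue of $J_0$ is $-2[1-\cos(2\pi l/q)]$. That of $J_1$ is $\sigma\sin(2\pi/q)$ for $l=\pm1$ and zero otherwise. So $f=\cos\vartheta$ satisfies \eqref{mode} with $\kappa=\sigma/\sigma_c$, where $\sigma_c=2\tan(\pi/q)$. Theorem 1 covers every coupling $0\le\sigma<\sigma_c$. The bandwidth $\kappa$ is proportional to the coupling, in line with the trend reported in Ref.~\cite{Zhang}.

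Next take binary neurons \cite{Ginzburg}. A neuron turns on at rate $\psi(\nu)$ and off at rate $1-\psi(\nu)$, where $\nu$ is now the active fraction of its input. At a fixed point $\nu_*=\psi(\nu_*)\in(0,1)$, the activity satisfies \eqref{mode} with $a=1$ and $\kappa=\psi'(\nu_*)$. Theorem 1 applies whenever $|\kappa|<1$, including either branch of a bistable network.

The same map describes epidemics. In the SIS model a node recovers at rate $1$ and is infected at rate $\lambda\nu$, where $\nu$ is the infected fraction of its input. For $\lambda>1$ the endemic phase has prevalence $1-1/\lambda$, and the infection indicator satisfies \eqref{mode} with $a=\lambda$ and $\kappa=1/\lambda$. Theorem 1 therefore covers the whole endemic phase. Here the range of the covariance grows as $\lambda$ falls to the threshold.

The three processes thus have the same leading correlation matrix whenever $\sigma/\sigma_c=\psi'(\nu_*)=1/\lambda$. This holds in the relative sense, even for very small entries.

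\res{Corollary.}\emph{Take any of the three models with $0<\kappa<1$, on an undirected graph with degrees between $d$ and $\Lambda d$. Fix $r\ge1$ and $\eta\in(0,1)$. Under the conditions of Theorem 1, with $\theta$ close enough to $\kappa$ and $p=r+1$, the correlation coefficient of every pair at distance at most $r$ is}
\[
\Phi_{ij}(\kappa)\,\big[1+O(d^{-1+\eta})\big],
\]
\emph{where the implied constant depends on the graph only through $\Lambda$.}
\medskip

The factor $\delta$ in \eqref{main} cannot be improved. Take neurons with $\psi(\nu)=(1-\kappa)/2+\kappa\nu$ and $0<\kappa<1$ on the complete graph, so that $\delta=1/(N-1)$. For spins $s_i=\pm1$, the pair moment $w=\E s_is_j$ obeys exactly $\dot w=-2w+2\kappa[\delta+(1-\delta)w]$, and $\E s_i\to0$. Hence the covariance tends to $\kappa\delta/(1-\kappa+\kappa\delta)$, whereas $\Phi_{ij}=\kappa\delta/[(1-\kappa)(1+\kappa\delta)]$. Their ratio is $1-\kappa^2\delta/(1-\kappa+\kappa\delta)$, and $\Omega_{ij}$ is of order $\delta$.

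Could a better choice of distance kernel do as well? It cannot. Arrange $L\ge8$ groups of $M$ nodes on a ring, with $L$ even. Join consecutive groups completely, and add one hub adjacent to every node. The diameter is two, so any distance profile equals a constant plus a vector supported on the node and its neighbors. If $i$ and $j$ lie in groups at ring distance $\ell\ge3$, these supports meet only at the hub. The prediction $F_{ij}$ of Ref.~\cite{Zhang} is therefore the same for all $3\le\ell\le L/2$, whatever the kernel and bandwidth.

Now run any of the three models with $0<\kappa<1$ and let $M\to\infty$, so that $\delta=1/(2M+1)$. A walk of $m$ steps meets the hub with probability $O(m/M)$, and every entry of $P^m(P^\top)^n$ with $m+n\ge1$ is at most $\delta$. So the error in \eqref{main} is $O(M^{-2})$ for $p=2$. By dominated convergence,
\[
M\Phi_{ij}\to\big[(1-\kappa P_{\rm ring})^{-1}\big]_{0\ell}\ \propto\ \xi^{\ell}+\xi^{L-\ell},\qquad \xi=\frac{1-\sqrt{1-\kappa^2}}{\kappa}<1,
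\]
where $P_{\rm ring}$ is the simple random walk on the $L$-cycle. The true correlations at $\ell=3$ and $\ell=L/2$ thus differ in the limit by a factor of at least $\xi^{3-L/2}/2$. This is unbounded in $L$, although every distance kernel predicts equal values.

In summary, for a broad class of nonlinear stochastic processes the covariance separates into a structural part and a dynamical part. The error is controlled for each pair of nodes and has the optimal order in the degree. The scope has limits. Units are identical and have finitely many states, inputs are averaged, degrees must be large, and the constants deteriorate near an instability. We predict covariances and not the absolute-difference statistics used in Ref.~\cite{Zhang}. The continuous-state Kuramoto and FitzHugh--Nagumo equations simulated there are not covered, and neither are oscillating phases at long times.

\section*{Supplement Material}

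We compare the generator of the process with the flow \eqref{mf} and correct the difference recursively. This strategy comes from the theory of all-to-all systems \cite{Gast,Chassagneux,Delarue}, where confinement near stable equilibria has also been proved \cite{Chan}. The added ingredient is a bound on every derivative by a network diagram, in which each loop costs a factor $\delta$.

Below, $K$ denotes constants that depend only on $Q,\rho,\theta,T,p$ and the order of a derivative. Covariances and $C_{ij}$ are bounded by $K$, so we may assume that $\delta$ is small. We write $\partial_k$ for the derivative in $\mu_k$ along $\cT$, and $\bm\rho=(\rho,\dots,\rho)$. Fix $1/z_*<\theta_0<\theta_1<\theta$ and set
\[
W=\sum_{m\ge0}\theta_1^mP^m,\qquad \hat P=PW,\qquad\text{so that } W=1+\theta_1\hat P .
\]
The entries of $\hat P$ are at most $K\delta$ and its row sums are at most $K$. Entrywise, $P\le\hat P$. For each fixed $a\ge0$ we also have $\hat P^a\le K(1-\theta P)^{-1}$, because the coefficient of $P^m$ in $\hat P^a$ is at most $\theta_1^m$ times a polynomial in $m$.

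\medskip\noindent\emph{Diagrams.} A diagram is a finite connected directed multigraph in which every vertex can be reached from a root. It has either one root, labelled $i$, or two roots, labelled $i$ and $j$, which may be the same vertex. It also has $n\ge0$ \emph{distinct} marked vertices, labelled $k_1,\dots,k_n$. A root may be marked. The value of a diagram is the product of $\hat P_{ab}$ over its edges $a\to b$, summed over the labels of all other vertices. The value is zero if one vertex receives two different labels. The number of loops is $\#\text{edges}-\#\text{vertices}+1$. Put $\omega=1$ for one root and $\omega=\Omega_{ij}$ for two.

\res{Lemma 1.}\emph{A fixed unmarked diagram with $\ell$ loops has value at most $K\delta^\ell\omega$.}

\noindent\emph{Proof.} If there is one root vertex, keep a spanning tree directed away from it. Bound each of the other $\ell$ edges by $K\delta$, and sum over leaves successively using the row sums. If this vertex carries both $i$ and $j$, the value vanishes unless $i=j$, and $\Omega_{ii}\ge1$.

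If there are two root vertices, a search from both gives a spanning forest of two trees directed away from them. By connectedness some edge joins the two trees; let $v$ be its head. Keep the forest and this edge, and bound the other $\ell$ edges by $K\delta$ each. Sum out all branches except the two directed paths from the roots to $v$. What remains is $(\hat P^a(\hat P^\top)^b)_{ij}\le K\Omega_{ij}$, where $a,b$ are the path lengths. $\square$

\medskip
A smooth function $F$ on $\Delta^N$ has \emph{order $\ell$ and amplitude $\alpha$} on a set if, for every $n\ge1$, at every point of the set,
\[
\|\partial_{k_1}\cdots\partial_{k_n}F\|\le K\alpha\times(\text{a finite sum of diagram values}).
\]
Here each diagram has marks $k_1,\dots,k_n$ and at least $\ell$ loops, and all have the same root labels. The list of diagrams must not depend on the network or on time.

\medskip\noindent\emph{The mean-field flow.} We first bound linear responses entry by entry.

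\res{Lemma 2.}\emph{There are $\varepsilon_0,\gamma>0$ with the following property. Consider the system $\dot v_i=v_iA_i(u)+(Pv)_iB_i(u)$ on $\cT^N$. Suppose its coefficients are uniformly bounded, and lie within $\varepsilon_0$ of $J_0$ and $J_1$ for $u\ge T_1$. Then the $(i,k)$ block of its propagator from $s$ to $u$ has norm at most $Ke^{-\gamma(u-s)}W_{ik}$. Only $K$ depends on $T_1$ and on the uniform bound.}

\noindent\emph{Proof.} Cauchy's estimate on $|z|=1/\theta_0$ gives $\|G_m(u)\|\le Ke^{-\gamma_0u}\theta_0^m$ for some $\gamma_0>0$. Fix $k$ and use the norm $\max_i|v_i|/W_{ik}$ on vectors that vanish where $W_{ik}=0$. Since $PW\le W/\theta_1$, the matrix $P$ has norm at most $1/\theta_1$. The propagator $\sum_mP^m\otimes G_m(u)$ of the system with coefficients $J_0,J_1$ therefore has norm at most $K_0e^{-\gamma_0u}$.

The perturbation is bounded before $T_1$ and has norm at most $\varepsilon_0(1+1/\theta_1)$ afterwards. Choose $\varepsilon_0$ with $K_0\varepsilon_0(1+1/\theta_1)\le\gamma_0/2$. Duhamel's formula and Gronwall's inequality give decay at rate $\gamma=\gamma_0/2$. Finally, a unit vector placed at $k$ has norm at most one. $\square$

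\medskip
Define
\[
b(\mu)=\sup_{u\ge T}\max_i|(P\phi_u\mu)_i-\rho|,\qquad \cB_\beta=\{\mu:b(\mu)\le\beta\}.
\]
Each set $\cB_\beta$ is forward invariant under $\phi$.

\res{Lemma 3.}\emph{There is $\varepsilon>0$, independent of $T$, such that the following hold.}

(i) \emph{On $\cB_{8\varepsilon}$, $|\phi_u(\mu)_i-\rho|\le Ke^{-\gamma u}$ and $\|\partial_k\phi_u(\mu)_i\|\le Ke^{-\gamma u}W_{ik}$.}

(ii) \emph{On $\cB_{8\varepsilon}$, the function $\phi_u(\cdot)_i$ has order $0$ and amplitude $e^{-\gamma u}$, and its diagrams are trees rooted at $i$.}

(iii) \emph{If $\mu\in\cB_{7\varepsilon}$ and $\mu'$ differs from $\mu$ at one node, then $b(\mu')\le b(\mu)+K\delta$.}

\noindent\emph{Proof.} (i) Along the orbit write $\nu_i=(P\mu)_i$. Then
\[
\tfrac{d}{du}(\mu_i-\rho)=(\mu_i-\rho)J_0+\mu_i[Q(\nu_i)-Q(\rho)].
\]
Since $J_0$ is stable, $|\mu_i-\rho|\le K_1(e^{-\gamma_0(u-T)}+\varepsilon)$ for $u\ge T$, with $K_1$ independent of $T$. The variational equation is
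\[
\dot v_i=v_iQ(\nu_i)+\mu_iQ'(\nu_i)[(Pv)_i].
\]
It therefore satisfies the hypothesis of Lemma 2 if $\varepsilon$ is small and $T_1-T$ is a large constant. This proves the second bound. For the first, apply Lemma 2 to $v=\mu-\bm\rho$, which solves
\[
\dot v_i=v_iQ(\nu_i)+\rho\int_0^1Q'\big(\rho+s(\nu_i-\rho)\big)[(Pv)_i]\,ds,
\]
and sum over $k$.

(ii) The case $n=1$ follows from (i) and $W=1+\theta_1\hat P$. For $n\ge2$, the $n$th derivative solves the variational equation with zero initial value and a source. The source at node $a$ is a sum of terms
\[
(\partial^{I_0}\mu_a)\,Q^{(r)}(\nu_a)[\partial^{I_1}\nu_a,\dots,\partial^{I_r}\nu_a].
\]
The sets $I_0,\dots,I_r$ partition the marks, only $I_0$ may be empty, and at least two of them are nonempty. By induction, such a term at time $s$ is bounded by $Ke^{-2\gamma s}$ times a sum of trees rooted at $a$. Each tree consists of a tree for $I_0$, with one further edge from $a$ to a tree for each other set. Only the factor $\partial^{I_0}\mu_a$ can mark the root, so the marked vertices are distinct. Duhamel's formula multiplies by $Ke^{-\gamma(u-s)}W_{ia}$ and sums over $a$, which adds at most one edge above the root. The time integral is at most $Ke^{-\gamma u}$.

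(iii) Restrict the supremum defining $b$ to $T\le u\le T'$. This gives a continuous function $b_{T'}$. The proof of (i) up to time $T'$ uses only $b_{T'}\le8\varepsilon$, and under that condition
\begin{equation}\label{field}
\|\partial_k(P\phi_u)_i\|\le Ke^{-\gamma u}\hat P_{ik}\le K\delta .
\end{equation}
By continuity, $b_{T'}\le b(\mu)+K\delta<8\varepsilon$ along the whole segment from $\mu$ to $\mu'$. Let $T'\to\infty$. $\square$

\medskip\noindent\emph{Adding loops.} Let $\mu^{k,x}$ denote $\mu$ with $\mu_k$ replaced by $e_x$, and define
\begin{equation}\label{D}
\cD F(\mu)=\sum_k\sum_{x\ne y}\mu_k(x)Q_{xy}\big((P\mu)_k\big)\Big\{F(\mu^{k,y})-F(\mu^{k,x})-\partial_kF(\mu^{k,x})[e_y-e_x]\Big\}.
\end{equation}
At configurations, the generator of the process is exactly $\mathcal LF=V\cdot\nabla F+\cD F$. Also, $\partial_u(F\circ\phi_u)=V\cdot\nabla(F\circ\phi_u)$.

\res{Lemma 4.}\emph{Let $F$ have order $\ell$ and amplitude $\alpha$ on $\cB_\beta$, where $\beta\le7\varepsilon$.}

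(a) \emph{On $\cB_\beta$, the function $F\circ\phi_u$ has order $\ell$ and amplitude $\alpha e^{-\gamma u}$, and $|F(\phi_u\mu)-F(\bm\rho)|\le K\alpha e^{-\gamma u}\delta^\ell\omega$.}

(b) \emph{On $\cB_{\beta-K\delta}$, the function $\cD F$ has order $\ell+1$ and amplitude $\alpha$, and $|\cD F|\le K\alpha\delta^{\ell+1}\omega$.}

\noindent\emph{Proof.} (a) By the chain rule, a derivative of $F\circ\phi_u$ is a sum of derivatives $\partial_{a_1}\cdots\partial_{a_r}F$, each contracted with derivatives of $\phi_u(\cdot)_{a_1},\dots,\phi_u(\cdot)_{a_r}$. This attaches one tree of Lemma 3(ii) to each marked vertex and moves the marks onto those trees. The marks remain distinct and the number of loops is unchanged. For the last bound, integrate $\sum_k\partial_kF[V_k]$ along the orbit from $u$ to $\infty$. Lemma 3(i) gives $|V_k|\le Ke^{-\gamma s}$ at time $s$. Summing over $k$ removes the mark, so Lemma 1 applies.

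(b) By Taylor's formula, the braces in \eqref{D} are a weighted average of $\partial_k^2F$ over the segment from $\mu^{k,x}$ to $\mu^{k,y}$. This segment lies in $\cB_\beta$ by Lemma 3(iii). Giving two distinct marked vertices the same label $k$ amounts to merging them, which adds one loop. Summing over $k$ and using Lemma 1 bounds $|\cD F|$.

A further derivative $\partial_l$ can act in three places. On the braces it vanishes for $l=k$, and otherwise it produces a higher derivative of $F$, with a new mark distinct from the merged vertex. On $Q$ it produces a factor $P_{kl}$, which is a new edge ending in a new mark. On $\mu_k(x)$ it forces $l=k$ and marks the merged vertex. This last case occurs at most once, because $\mu_k(x)$ is linear. So the marks are always distinct, and every diagram has at least $\ell+1$ loops. $\square$

\medskip\noindent\emph{Confinement.} Assume from now on that $b(X(0))\le2\varepsilon$. Let $\zeta$ be the first time at which $b(X(t))>b(X(0))+\varepsilon$. Before $\zeta$, the configuration and all its one-node changes lie in $\cB_{4\varepsilon}$. We use Bernstein's inequality for martingales \cite{Geer}: if $M(0)=0$, the jumps are at most $h$, and $\langle M\rangle\le v$, then $\Pr(\sup|M|\ge a)\le2\exp[-a^2/2(v+ah)]$.

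\res{Lemma 5.}\emph{There is $c>0$ such that, if $N\le e^{c/\delta}$, then $\Pr(\zeta\le e^{c/\delta})\le Ke^{-c/\delta}$. Moreover, if the $X_k$ are drawn independently from $\rho$, then $\Pr(b(X)>\varepsilon)\le Ke^{-c/\delta}$.}

\noindent\emph{Proof.} Fix $i$ and $s\ge T$, and put $Z(t)=(P\phi_{s-t}X(t))_i-\rho$ for $t\le s\wedge\zeta$. Then $|Z(0)|\le b(X(0))$. By Dynkin's formula,
\[
Z(t)=Z(0)+M(t)+\int_0^t\cD(P\phi_{s-t'})_i(X(t'))\,dt',
\]
where $M$ is a martingale. The integral is $O(\delta)$ by Lemma 4(b). By \eqref{field}, each component of $M$ has jumps at most $K\delta$ and predictable quadratic variation at most $K\sum_k\hat P_{ik}^2\le K\delta$. Thus $\Pr(\sup|M|\ge\varepsilon/2)\le Ke^{-c_1/\delta}$ for some $c_1>0$, uniformly in $i$ and $s$.

At time $\zeta$ there are $i$ and $u\ge T$ with $|(P\phi_uX(\zeta))_i-\rho|>b(X(0))+\varepsilon$. Lemma 3(i) forces $u\le K$. Round $\zeta+u$ up to a multiple $s$ of $\delta$, which changes the left side by $O(\delta)$. For this pair $(i,s)$ we get $|M(\zeta)|\ge\varepsilon/2$. On the event $\zeta\le e^{c/\delta}$ there are at most $Ke^{2c/\delta}/\delta$ possible pairs. A union bound with $c\le c_1/4$ proves the first claim.

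For the second, start from $\bm\rho$ and replace $\rho$ by $e_{X_k}$ at $k=1,\dots,N$ in turn, stopping when $b>\varepsilon$. Step $k$ changes $(P\phi_u)_i$ by at most $K\hat P_{ik}$. Its first-order part has conditional mean zero, and the second-order parts sum to $O(\delta)$ by Lemmas 1 and 3. The same inequality and a union bound over $i$ and a grid of $u\le K$ apply. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} Define
\[
F^0_u(\mu)=\phi_u(\mu)_if,\qquad F^{r+1}_u=\int_0^u(\cD F^r_v)\circ\phi_{u-v}\,dv,\qquad U_u=\sum_{r=0}^{p-1}F^r_u .
\]
By Lemmas 3 and 4, on $\cB_{4\varepsilon}$ the function $F^r_u$ has order $r$ and amplitude $u^re^{-\gamma u}\le Ke^{-\gamma u/2}$, and $|U_u|\le K$. Since $\partial_uF^{r+1}_u=V\cdot\nabla F^{r+1}_u+\cD F^r_u$, the sum telescopes. At configurations in $\cB_{4\varepsilon}$,
\[
(\mathcal L-\partial_u)U_u=\cD F^{p-1}_u=O(\delta^pe^{-\gamma u/2}).
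\]
Apply Dynkin's formula to $U_{t-s}(X(s))$, stopped at $\zeta$. Since $U_0(X)=f(X_i)$, Lemma 5 gives
\begin{equation}\label{rep}
f(X_i(t))=U_t(X(0))+M(t)+\mathcal R,\qquad |M|,|\mathcal R|\le K,\qquad \E|\mathcal R|\le K\delta^p,
\end{equation}
where $M$ is the stopped martingale. Construct $\tilde F^r,\tilde U,\tilde M$ in the same way from $g$, $j$ and $t+\tau$. The covariance in \eqref{main} equals $\E[M(t)\tilde M(t+\tau)]+O(\delta^p)$, and
\begin{equation}\label{bracket}
\E[M(t)\tilde M(t+\tau)]=\int_0^t\E\big[\mathbf 1_{s<\zeta}\,\Gamma_{t-s}(X(s))\big]\,ds ,
\end{equation}
where
\[
\Gamma_u(X)=\sum_k\sum_{y\ne X_k}Q_{X_ky}(\nu_k)\,[U_u(X^{k,y})-U_u(X)]\,[\tilde U_{u+\tau}(X^{k,y})-\tilde U_{u+\tau}(X)] .
\]

The increment of $U_u$ equals $\partial_kF^0_u[e_y-e_{X_k}]$ plus a remainder. The remainder consists of the increments of $F^r_u$ with $r\ge1$ and a Taylor term in $\partial_k^2F^0_u$. It is therefore bounded by $Ke^{-\gamma u/2}$ times diagrams with one mark $k$ and at least one loop. The same is true for $\tilde U$. Multiplying the two increments joins a diagram rooted at $i$ to one rooted at $j$ at their marked vertices, and the loop numbers add. Summing over $k$ and applying Lemma 1 gives
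\[
\Gamma_u=H_u+O(\delta e^{-\gamma u/2}\Omega_{ij}),
\]
where
\[
H_u(\mu)=\sum_k\sum_{x\ne y}\mu_k(x)Q_{xy}\big((P\mu)_k\big)\,\partial_kF^0_u(\mu)[e_y-e_x]\;\partial_k\tilde F^0_{u+\tau}(\mu)[e_y-e_x].
\]

By Lemma 1, $|H_u|\le Ke^{-\gamma u}\Omega_{ij}$ on $\cB_{7\varepsilon}$. A derivative of $H_u$ acts on one of the last two factors, on $Q$, or at most once on $\mu_k(x)$. As in Lemma 4(b), the marks stay distinct. So $H_u$ has order $0$ and amplitude $e^{-\gamma u}$, with two roots. Apply Dynkin's formula to $H_u(\phi_{s-s'}X(s'))$ for $0\le s'\le s\wedge\zeta$. Lemma 4 bounds the drift by $K\delta e^{-\gamma u}e^{-\gamma(s-s')}\Omega_{ij}$, and Lemma 5 gives $\Pr(\zeta\le s)\le K\delta$. Hence
\[
\E\big[\mathbf 1_{s<\zeta}H_u(X(s))\big]=H_u(\phi_sX(0))+O(\delta e^{-\gamma u}\Omega_{ij}).
\]
Inserting this in \eqref{bracket} yields
\begin{equation}\label{almost}
\Cov\big(f(X_i(t)),g(X_j(t+\tau))\big)=\int_0^tH_{t-s}(\phi_sX(0))\,ds+O(\delta\Omega_{ij}+\delta^p).
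\end{equation}
By Lemma 4(a), this integral differs from $\int_0^\infty H_u(\bm\rho)\,du$ by at most $K(1+t)e^{-\gamma t}\Omega_{ij}$. That is $O(\delta\Omega_{ij})$ for $t\ge K\log(1/\delta)$. Finally, $\partial_k\phi_u(\bm\rho)_i[v]=vR_{ik}(u)$, so $\int_0^\infty H_u(\bm\rho)\,du=C_{ij}$. This proves \eqref{main} for every start in $\cB_{2\varepsilon}$.

For the time average, take $s_0=K\log(1/\delta)$ with $K$ large. Lemma 4(a), applied to $F^0_0$ and to each $\cD F^r_v$, gives $U_{s_0}(\mu)=U_{s_0}(\bm\rho)+O(\delta^p)$ on $\cB_{2\varepsilon}$. Put $a_f=U_{s_0}(\bm\rho)$ and $a_g=\tilde U_{s_0}(\bm\rho)$. Let $Y(t)$ be $f(X_i(t))$, $g(X_j(t))$ or their product, and let $\bar Y(t)$ be its conditional expectation given the history up to time $t-s_0$.

From an admissible start, the process stays in $\cB_{2\varepsilon}$ throughout the run, except with probability $Ke^{-c/\delta}$. On that event, the Markov property, \eqref{rep} and \eqref{main} show that $\bar Y$ equals, respectively,
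\[
a_f+O(\delta^p),\qquad a_g+O(\delta^p),\qquad a_fa_g+C_{ij}+O(\delta\Omega_{ij}+\delta^p).
\]
The bounded variables $Y(t)-\bar Y(t)$ are orthogonal at times more than $s_0$ apart. Their average over a run of length $t_1\ge\delta^{-2p-1}$ thus has mean square at most $Ks_0/t_1\le K\delta^{2p}$. The initial interval $[0,s_0]$ contributes $O(s_0/t_1)$. Subtracting the product of the first two averages from the third proves the claim. $\square$

\medskip\noindent\emph{Proof of Theorem 2.} Take any $\theta_1\in(0,\theta)$. On $[0,T]$, Gronwall's inequality in the weighted norm gives the conclusion of Lemma 2 for all bounded coefficients, with $\gamma=1$ and $K$ depending on $T$. Hence Lemma 3(ii), the first assertion of Lemma 4(a), and Lemma 4(b) hold on all of $\Delta^N$. No stopping is needed, and the argument leading to \eqref{almost} applies with $\zeta=\infty$. Every coordinate of $\phi_sX(0)$ equals $\rho(s)$, and at this point $\partial_k\phi_{t-s}(\cdot)_i[v]=\sum_m(P^m)_{ik}\,vG_m(s,t)$. The integral in \eqref{almost} is therefore \eqref{map} with the stated coefficients. $\square$

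\medskip\noindent\emph{Proof of the Corollary.} In all three models $z_*=1/\kappa$. Put $\eta'=\eta/r$ and choose $\kappa<\theta<\kappa^{1-\eta'}$. Reversibility gives $(P^n)_{jk}=(d_k/d_j)(P^n)_{kj}$. So $(P^m(P^\top)^n)_{ij}$ is within a factor $\Lambda$ of $w_{m+n}$, where $w_s=(P^s)_{ij}\le1$. It follows that
\[
\Phi_{ij}\ge\Lambda^{-1}\sum_s\kappa^sw_s\ge\Lambda^{-1}\Big(\frac{\kappa}{\Lambda d}\Big)^r,\qquad \Omega_{ij}\le\Lambda\sum_s(s+1)\theta^sw_s .
\]
H\"older's inequality bounds the last sum by
\[
\Big(\sum_s\kappa^sw_s\Big)^{1-\eta'}\Big(\sum_s\big[(s+1)(\theta/\kappa^{1-\eta'})^s\big]^{1/\eta'}\Big)^{\eta'},
\]
and the second factor is finite. Thus $\Omega_{ij}=O(\Phi_{ij}^{1-\eta'})$. With $p=r+1$, the right side of \eqref{main} is $O(d^{-1+\eta}\Phi_{ij})$. Taking $i=j$ in \eqref{main} shows that each variance is $\Var_\rho f+O(1/d)$. Dividing completes the proof. $\square$

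\begin{thebibliography}{99}
\bibitem{Zhang} J. Zhang, C. Zhou, X. Xu, and M. Small, \emph{Mapping from Architecture to Dynamics: A Unified View of Dynamical Processes on Networks}, arXiv preprint (2009).
\bibitem{Bettinardi} R. G. Bettinardi \emph{et al.}, Chaos \textbf{27}, 047409 (2017); arXiv:1612.02243.
\bibitem{Ginzburg} I. Ginzburg and H. Sompolinsky, Phys. Rev. E \textbf{50}, 3171 (1994).
\bibitem{Pernice} V. Pernice, B. Staude, S. Cardanobile, and S. Rotter, PLoS Comput. Biol. \textbf{7}, e1002059 (2011).
\bibitem{Trousdale} J. Trousdale, Y. Hu, E. Shea-Brown, and K. Josi\'c, PLoS Comput. Biol. \textbf{8}, e1002408 (2012).
\bibitem{Grytskyy} D. Grytskyy, T. Tetzlaff, M. Diesmann, and M. Helias, Front. Comput. Neurosci. \textbf{7}, 131 (2013).
\bibitem{Ocker} G. K. Ocker, K. Josi\'c, E. Shea-Brown, and M. A. Buice, PLoS Comput. Biol. \textbf{13}, e1005583 (2017).
\bibitem{Wakhloo} A. J. Wakhloo and S. Mizera, arXiv:2611.21592.
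\bibitem{Legare} A. P. L\'egar\'e, A. L\'egar\'e, N. Doyon, and P. Desrosiers, arXiv:2612.02251.
\bibitem{Keliger} D. Keliger and B. R\'ath, arXiv:2408.16908.
\bibitem{Lacker} D. Lacker, L. C. Yeung, and F. Zhou, arXiv:2409.08882.
\bibitem{Shkolnikov} M. Shkolnikov and L. C. Yeung, arXiv:2607.07598.
\bibitem{Allmeier} S. Allmeier and N. Gast, arXiv:2111.01594.
\bibitem{Ying} L. Ying, arXiv:2611.24123.
\bibitem{Pecora} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{80}, 2109 (1998).
\bibitem{Gast} N. Gast and B. Van Houdt, Proc. ACM Meas. Anal. Comput. Syst. \textbf{1}, 33 (2017).
\bibitem{Chassagneux} J.-F. Chassagneux, {\L}. Szpruch, and A. Tse, Ann. Appl. Probab. \textbf{32}, 1929 (2022).
\bibitem{Delarue} F. Delarue and A. Tse, arXiv:2104.14973.
\bibitem{Chan} S. Chan-ashing and Q. Cormier, arXiv:2610.13655.
\bibitem{Geer} S. van de Geer, Ann. Statist. \textbf{23}, 1779 (1995).
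\end{thebibliography}

\end{document}
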